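\documentclass[12pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newcommand{\Cells}{\operatorname{Cells}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{A Short Proof of the Non-Gaussian Limit Theorem for Intrinsic Volumes
in Higher Dimensional STIT Tessellations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The cumulative intrinsic volumes of the maximal polytopes of a stationary and
isotropic STIT tessellation in $\R^d$, $d\geq 3$, are studied in growing convex
windows. Schreiber and Th\"ale found that their joint fluctuations converge to a
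vector of monomials in time, multiplied by a single non-Gaussian random variable.
A short and self-contained proof of this theorem is given. The limit variable is
seen to be non-Gaussian by waiting for the first cell division, which produces a
lower tail that is at least exponential. The functional convergence is obtained
from mean values and from the behaviour of the cell containing a fixed point.
\end{abstract}

\section{Introduction}\label{secIntro}

Iteration stable (STIT) tessellations, introduced by Nagel and Weiss \cite{NW05},
arise from repeated cell division. A convex window lives for an exponential time
and is then cut in two by a random hyperplane, after which both parts evolve
independently by the same rule. The $(d-1)$-dimensional sets inserted by the cuts
are known as maximal polytopes. Summing their intrinsic volumes of order $j$ gives
$d$ basic characteristics of the tessellation, from the number of cuts ($j=0$) to
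the total surface area ($j=d-1$).

The fluctuations of these sums in large windows were determined by Schreiber and
Th\"ale. In the plane they are Gaussian \cite{ST2}. For $d\geq 3$, the main result
of \cite{STI} (Theorem 3 there, with the limit variable described in Proposition 7)
says that all $d$ of them are governed by one non-Gaussian variable $\xi$, the limit
of the centred surface area. Its proof has two substantial parts. One is the
negligibility of certain martingales, which is derived from a covariance recursion
and from estimates for mixed moments of typical cells in hyperplane sections of the
whole-space tessellation. The other is the non-Gaussianity of $\xi$. For this,
configurations of $N$ early and nearly aligned cuts are constructed, and the
contributions of the resulting cells are controlled, so as to bound $\Prob(\xi>N)$
from below by $\exp(-O(N\log N))$. This argument goes back to \cite[Sec.~5.3]{ST}.
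In \cite[Thm.~3]{ST13} it is carried out for a cube with axis-parallel cuts, and for
the isotropic model it is outlined in \cite[Remark 2]{STI}.

The aim of this note is to prove the full theorem with both parts replaced by
arguments of a few lines. For the non-Gaussianity we look at the \textit{lower}
tail. As long as the window is undivided, the centred surface area decreases
linearly, and by lack of memory this loss is passed on unchanged to $\xi$. As the
first lifetime is exponential, $\xi$ cannot be Gaussian. For the negligibility we
use that a maximal polytope is no larger than a cell containing it, which reduces
the required second moments to mean values. Typical cells, sectional tessellations,
the whole-space tessellation and the covariance recursion are not needed.

The general framework is that of Schreiber and Th\"ale. The martingales of Section
\ref{subsecMart}, the relations of Section \ref{subsecMean} and their combination
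with Doob's inequality are taken from \cite{ST,STI}, as are the variance calculation
of Section \ref{subsecSurf} and the construction of $\xi$ by scaling and martingale
convergence. The Poisson description of the cell containing a point is also well
known, cf.\ \cite{NW05,ST}. All of this is proved again below, so that we rely only
on textbook facts from integral geometry and martingale theory. What is new are the
arguments for Propositions \ref{propSmall} and \ref{propTail}, the latter being an
instance of the familiar device of conditioning a branching process on its first
lifetime.

Section \ref{secSTIT} sets up the model and its martingales, Section \ref{secSecond}
contains the two second moment estimates, and the limit theorem is stated and proved
in Section \ref{secLimit}.

\section{STIT Tessellations}\label{secSTIT}

Throughout, $d\geq 3$ and $W\subset\R^d$ is a compact convex set with interior
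points. We write $V_j$ for the intrinsic volume of order $j$, $\kappa_j$ for the
volume of the $j$-dimensional unit ball and $\|\cdot\|_2$ for the norm of
$L^2(\Prob)$. Recall that $V_j$ is a non-negative valuation on convex bodies, is
monotone under inclusion and is homogeneous of degree $j$.

\subsection{The Construction and the Cell Containing a Point}\label{subsecConstr}

Let $\Lambda$ be the image of $dr\,\nu(du)$ under $(r,u)\mapsto ru+u^\perp$, where
$r\in\R$ and $\nu$ is the uniform distribution on the unit sphere. This is the
isometry-invariant hyperplane measure of unit surface intensity. With $[K]$ denoting
the set of hyperplanes that meet a compact convex set $K$, Crofton's formula
\cite[Thm.~5.1.1]{SW} states that, for $0\leq j\leq d-1$,
\begin{equation}\label{Crofton}
 \int_{[K]}V_j(K\cap H)\,\Lambda(dH)=\gamma_{j+1}V_{j+1}(K),\qquad
 \gamma_i:=\frac{\Gamma(\frac{i+1}{2})\Gamma(\frac d2)}
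                {\Gamma(\frac i2)\Gamma(\frac{d+1}{2})}.
\end{equation}
Here $\gamma_d=1$ and $\gamma_1=2\kappa_{d-1}/(d\kappa_d)$, and a segment satisfies
$\Lambda([\overline{xy}])=\gamma_1|x-y|$.

The Mecke--Nagel--Weiss (MNW) construction $(Y(t,W))_{t\geq0}$ starts from the single
cell $W$. Independently of the other cells, a cell $c$ is divided by a hyperplane
$H\in[c]$ at rate $\Lambda(dH)$. It is then replaced by its two closed parts $c^+$
and $c^-$, and the \textit{maximal polytope} $f=c\cap H$ is born. (Cells and maximal
polytopes may have curved parts on the boundary of $W$.) Let $\Cells(t)$ be the set of
cells at time $t$ and $(\Im_t)$ the natural filtration. Each cell divides at rate at
most $\Lambda([W])$, so comparison with a Yule process gives
\begin{equation}\label{Yule}
 \E\,\#\Cells(t)\leq e^{\Lambda([W])t}<\infty.
\end{equation}
By lack of memory, given $\Im_s$ the evolution after time $s$ inside a cell
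$c\in\Cells(s)$ is an MNW-construction with window $c$. Moreover, dilating a set of
hyperplanes by $R>0$ multiplies its $\Lambda$-measure by $R$. Hence the two processes
in
\begin{equation}\label{Scaling}
 \big(Y(t,RW)\big)_{t\geq0}\overset{D}{=}\big(R\cdot Y(Rt,W)\big)_{t\geq0}
\end{equation}
have the same initial state and the same jump rates, and thus the same law.

A fixed point $x\in W$ almost surely lies on none of the dividing hyperplanes. It
then belongs to exactly one cell $c_x(t)\in\Cells(t)$ for every $t$.

\begin{proposition}\label{propPoint}
For $x,y\in W$ we have $\Prob(y\in c_x(t))=e^{-t\Lambda([\overline{xy}])}$. If $x$
is an interior point of $W$, then $\diam c_x(t)\to0$ almost surely as $t\to\infty$.
\end{proposition}

\paragraph{Proof:} Take a Poisson process of pairs $(s,H)\in[0,\infty)\times[W]$ with
intensity $ds\,\Lambda(dH)$. Starting from $W$, intersect the current set at each time
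$s$ with the closed half-space that is bounded by $H$ and contains $x$. Hyperplanes
missing the current set have no effect, so this process has the jump rates, and hence
the law, of $(c_x(t))_{t\geq0}$. The point $y$ is removed by the first hyperplane that
separates it from $x$, which gives the formula. Next, choose a simplex in $W$ of
diameter less than $\varepsilon$ with $x$ in its interior. Any $d+1$ hyperplanes
sufficiently close to its respective facet hyperplanes also enclose $x$ in a simplex
of diameter less than $\varepsilon$. These $d+1$ neighbourhoods have positive
$\Lambda$-measure, so almost surely each of them eventually receives a Poisson
hyperplane. \hfill$\Box$

\subsection{Martingales}\label{subsecMart}

For a bounded measurable function $\phi$ of $(d-1)$-dimensional compact convex subsets
of $W$, let $\Sigma_{\phi;t}$ be the sum of $\phi(f)$ over all maximal polytopes $f$
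born by time $t$, and let $\bar\Sigma_{\phi;t}:=\Sigma_{\phi;t}-\E\Sigma_{\phi;t}$. Put
$$ A_{\phi;t}:=\sum_{c\in\Cells(t)}\int_{[c]}\phi(c\cap H)\,\Lambda(dH),\qquad
   M_{\phi;t}:=\Sigma_{\phi;t}-\int_0^tA_{\phi;s}\,ds. $$

\begin{proposition}\label{propMart}
The process $M_{\phi;t}$ is a centred square-integrable $\Im_t$-martingale, and
\begin{equation}\label{Isometry}
 \E M_{\phi;t}^2=\E\Sigma_{\phi^2;t}=\int_0^t\E A_{\phi^2;s}\,ds.
\end{equation}
\end{proposition}

\paragraph{Proof:} By the definition of the division rates, $\int_0^tA_{\phi;s}ds$ is
the compensator of the jump process $\Sigma_{\phi;t}$. Both have integrable variation
on bounded intervals by (\ref{Yule}), so $M_{\phi;t}$ is a centred martingale. Applied
to $\phi^2$, this gives the second equality in (\ref{Isometry}). Since $M_{\phi;t}$ has
finite variation, its quadratic variation is the sum of its squared jumps, which is
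$\Sigma_{\phi^2;t}$. Finally, a martingale $M$ with $M_0=0$ and $\E[M]_t<\infty$ for all
$t$ satisfies $\E M_t^2=\E[M]_t$, see \cite[Chap.~II.6]{Protter}. \hfill$\Box$

\subsection{Mean Values}\label{subsecMean}

A division replaces $V_i(c)$ by $V_i(c^+)+V_i(c^-)=V_i(c)+V_i(f)$. Consequently
$\sum_{c\in\Cells(t)}V_i(c)=V_i(W)+\Sigma_{V_i;t}$, where $\Sigma_{V_d;t}\equiv0$.
Together with (\ref{Crofton}) this shows that, for $0\leq j\leq d-1$,
$$ \Sigma_{V_j;t}=M_{V_j;t}
   +\gamma_{j+1}\int_0^t\big(V_{j+1}(W)+\Sigma_{V_{j+1};s}\big)\,ds. $$
Taking expectations and descending from $j=d-1$, we find
\begin{equation}\label{Mean}
 \E\Sigma_{V_j;t}=\sum_{i=1}^{d-j}\gamma_{j+1}\cdots\gamma_{j+i}\,
 \frac{t^i}{i!}\,V_{j+i}(W),
\end{equation}
while subtracting expectations gives
\begin{equation}\label{Recursion}
 \bar\Sigma_{V_j;t}=M_{V_j;t}+\gamma_{j+1}\int_0^t\bar\Sigma_{V_{j+1};s}\,ds.
\end{equation}
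In particular, $\bar\Sigma_{V_{d-1};t}=\Sigma_{V_{d-1};t}-tV_d(W)=M_{V_{d-1};t}$ is
itself a martingale.

\section{Second Order Estimates}\label{secSecond}

In view of (\ref{Scaling}), enlarging the window amounts to running the construction
for a longer time. We therefore keep $W$ fixed and study the martingales $M_{V_j;t}$ as
$t\to\infty$.

\subsection{The Surface Area}\label{subsecSurf}

\begin{proposition}\label{propXi}
As $t\to\infty$, the martingale $\bar\Sigma_{V_{d-1};t}$ converges almost surely and in
$L^2$ to a centred random variable $\xi=\Xi(W)$ with
$$ \Var\xi=\frac{d-1}{2}E_2(W),\qquad
   E_2(W):=\int_W\int_W\frac{dx\,dy}{|x-y|^2}<\infty. $$
\end{proposition}

\paragraph{Proof:} Write $V_{d-1}(c\cap H)^2$ as a double integral over $c\cap H$ and
sum over the cells. By Proposition \ref{propPoint},
$$ \E A_{V_{d-1}^2;s}=\int_{[W]}\int_{W\cap H}\int_{W\cap H}
   e^{-s\Lambda([\overline{xy}])}\,dy\,dx\,\Lambda(dH), $$
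so that (\ref{Isometry}) yields
\begin{equation}\label{SupVar}
 \sup_{t\geq0}\E\bar\Sigma_{V_{d-1};t}^2=\int_{[W]}\int_{W\cap H}\int_{W\cap H}
 \frac{dy\,dx}{\Lambda([\overline{xy}])}\,\Lambda(dH).
\end{equation}
Let $H=ru+u^\perp$ and $z=y-x\in u^\perp$. The integrations over $r$ and $x\in H$
combine to Lebesgue integration over $x\in\R^d$. The integrations over $u$ and
$z\in u^\perp$ define a rotation-invariant measure in $z$, which gives mass
$\kappa_{d-1}\rho^{d-1}$ to the centred ball of radius $\rho$. This measure therefore
has Lebesgue density $(d-1)\kappa_{d-1}/(d\kappa_d|z|)=(d-1)\gamma_1/(2|z|)$. As
$\Lambda([\overline{xy}])=\gamma_1|z|$, the expression (\ref{SupVar}) equals
$\frac{d-1}{2}E_2(W)$, which is finite because $d\geq3$. The convergence theorem for
$L^2$-bounded martingales completes the proof. \hfill$\Box$

\medskip
The variance can also be written as $I_{d-1}(W)/(d-2)$, with the chord power integral
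$I_{d-1}(W):=\frac{d\kappa_d}{2}\int V_1(W\cap L)^{d-1}dL$, where $dL$ is the invariant
measure on lines normalized as in \cite{SW}. Indeed, the Blaschke--Petkantschin formula
\cite[Thm.~7.2.7]{SW} gives
$$ E_2(W)=\frac{d\kappa_d}{2}\int\int_{W\cap L}\int_{W\cap L}|x-y|^{d-3}\,dx\,dy\,dL
   =\frac{2\,I_{d-1}(W)}{(d-1)(d-2)}. $$

\subsection{Intrinsic Volumes of Lower Order}\label{subsecLower}

\begin{proposition}\label{propSmall}
For $1\leq k\leq d-1$ we have $\|M_{V_{d-1-k};T}\|_2=o(T^k)$ as $T\to\infty$.
\end{proposition}

\paragraph{Proof:} Put $j=d-1-k$. By (\ref{Isometry}), the bound $V_j(f)\leq V_j(W)$ and
(\ref{Mean}),
$$ \E M_{V_j;T}^2=\E\Sigma_{V_j^2;T}\leq V_j(W)\,\E\Sigma_{V_j;T}=O(T^{k+1}). $$
This settles the case $k\geq2$. For $k=1$, that is $j=d-2$, we apply the same bound
inside each cell present at a fixed time $s$. Using (\ref{Mean}) with window $c$, we get
for $T\geq s$
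$$ \E\Sigma_{V_j^2;T}\leq\E\Sigma_{V_j^2;s}+\gamma_{d-1}\,
   \E\sum_{c\in\Cells(s)}V_j(c)\Big(T\,V_{d-1}(c)+\frac{T^2}{2}V_d(c)\Big). $$
All expectations here are finite by (\ref{Yule}), and so
$$ \limsup_{T\to\infty}\frac{\E M_{V_j;T}^2}{T^2}
   \leq\frac{\gamma_{d-1}}{2}\,\E\sum_{c\in\Cells(s)}V_j(c)V_d(c)
   =\frac{\gamma_{d-1}}{2}\int_W\E V_j(c_x(s))\,dx. $$
Since $j=d-2\geq1$, Proposition \ref{propPoint} shows that $V_j(c_x(s))\to0$ almost surely
as $s\to\infty$, for every interior point $x$. By bounded convergence the right-hand side
tends to $0$. \hfill$\Box$

\section{Limit Theory}\label{secLimit}

We begin with the non-Gaussianity of the variable $\xi$ from Proposition \ref{propXi}.

\begin{proposition}\label{propTail}
We have $\Prob(\xi\leq0)>0$ and
$$ \Prob(\xi\leq-a)\geq\Prob(\xi\leq0)\,
   \exp\Big(-\frac{\Lambda([W])}{V_d(W)}\,a\Big),\qquad a\geq0. $$
In particular, $\xi$ is not Gaussian.
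\end{proposition}

\paragraph{Proof:} The first claim holds because $\E\xi=0$. Let $s=a/V_d(W)$. With
probability $e^{-s\Lambda([W])}$ the window is still undivided at time $s$. On this event
$\bar\Sigma_{V_{d-1};s}=-sV_d(W)=-a$, and the construction starts afresh from $W$.
Conditionally on this event, $\xi$ therefore has the law of $-a+\xi'$, where $\xi'$ is a
copy of $\xi$. This proves the inequality, and Gaussian tails decay faster than any
exponential. \hfill$\Box$

\medskip
Following \cite{STI}, we now mark quantities belonging to the window $W_R:=RW$ by a
superscript and define the rescaled intrinsic volume processes
$$ {\cal S}^{R,W}_{V_j;t}:=R^{-(d-1)}\,\bar\Sigma^{W_R}_{V_j;\,t+(\log R)/R},
   \qquad t\in[0,1],\quad 0\leq j\leq d-1. $$
We also put $b_0:=1$ and $b_k:=\gamma_{d-1}\gamma_{d-2}\cdots\gamma_{d-k}/k!$ for
$1\leq k\leq d-1$.

\begin{theorem}[Schreiber and Th\"ale]\label{thmMain}
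Let $d\geq3$. As $R\to\infty$, the process
$({\cal S}^{R,W}_{V_{d-1};t},{\cal S}^{R,W}_{V_{d-2};t},\ldots,
{\cal S}^{R,W}_{V_0;t})_{t\in[0,1]}$ converges in law in ${\cal D}([0,1];\R^d)$, with the
Skorokhod $J_1$-topology, to
$$ t\mapsto\big(\xi,\ b_1t\,\xi,\ b_2t^2\xi,\ \ldots,\ b_{d-1}t^{d-1}\xi\big). $$
The random variable $\xi=\Xi(W)$ is centred, square-integrable and non-Gaussian, and its
variance is $\frac{d-1}{2}E_2(W)=\frac{1}{d-2}I_{d-1}(W)$.
\end{theorem}

The monomials come from integrating the constant $\xi$ repeatedly in (\ref{Recursion}),
and Proposition \ref{propSmall} says that the martingale terms added along the way do not
contribute.

\paragraph{Proof of Theorem \ref{thmMain}:} The properties of $\xi$ were established in
Section \ref{subsecSurf} and Proposition \ref{propTail}. For the convergence, consider in
the fixed window $W$ the errors
$$ D_k(t):=\bar\Sigma_{V_{d-1-k};t}-b_kt^k\xi,\qquad 0\leq k\leq d-1. $$
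Doob's $L^2$-inequality for the martingale
$(\bar\Sigma_{V_{d-1};t}-\bar\Sigma_{V_{d-1};T})_{t\geq T}$ and Proposition \ref{propXi}
give
\begin{equation}\label{Dzero}
 \Big\|\sup_{t\geq T}|D_0(t)|\Big\|_2\leq3\,\|D_0(T)\|_2\longrightarrow0,
 \qquad T\to\infty.
\end{equation}
For $k\geq1$ we have $\gamma_{d-k}b_{k-1}=kb_k$, so (\ref{Recursion}) becomes
$$ D_k(t)=M_{V_{d-1-k};t}+\gamma_{d-k}\int_0^tD_{k-1}(s)\,ds. $$
By the inequalities of Doob and Minkowski,
\begin{equation}\label{Dk}
 \Big\|\sup_{t\leq T}|D_k(t)|\Big\|_2\leq2\,\|M_{V_{d-1-k};T}\|_2
 +\gamma_{d-k}\int_0^T\|D_{k-1}(s)\|_2\,ds=o(T^k).
\end{equation}
The last step follows by induction on $k$: the first term is $o(T^k)$ by Proposition
\ref{propSmall}, and $\|D_{k-1}(s)\|_2$ is locally bounded and $o(s^{k-1})$ by
(\ref{Dzero}) or by the induction hypothesis.

By (\ref{Scaling}) and the homogeneity of the intrinsic volumes, the family
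${\cal S}^{R,W}_{V_{d-1-k};t}$ has, jointly in $k$ and $t$, the same law as
$$ R^{-k}\,\bar\Sigma_{V_{d-1-k};\,Rt+\log R}
   =b_k\Big(t+\frac{\log R}{R}\Big)^k\xi+R^{-k}D_k(Rt+\log R). $$
The supremum over $t\in[0,1]$ of the absolute value of the last term tends to $0$ in
$L^2$. For $k=0$ this is (\ref{Dzero}) with $T=\log R$, and for $k\geq1$ it is (\ref{Dk})
with $T=2R$. Thus these versions of the processes converge to $b_kt^k\xi$ uniformly on
$[0,1]$ in $L^2$, simultaneously for all $k$. This implies convergence in law in the
$J_1$-topology. \hfill$\Box$

\begin{remark}\rm
Although it was not needed, the exact covariance formula \cite[Thm.~1]{STI} can be read
off from (\ref{Recursion}). With $g_{m,k}:=\prod_{i=m+1}^k\gamma_{d-i}$, iteration and
integration by parts give
$$ \bar\Sigma_{V_{d-1-k};t}=\sum_{m=0}^kg_{m,k}\int_0^t
   \frac{(t-s)^{k-m}}{(k-m)!}\,dM_{V_{d-1-m};s}. $$
The quadratic covariation of $M_{\phi;t}$ and $M_{\psi;t}$ is $\Sigma_{\phi\psi;t}$, whose
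compensator is $\int_0^tA_{\phi\psi;s}ds$. Hence, by the isometry for stochastic integrals,
$\Cov(\Sigma_{V_{d-1-k};t},\Sigma_{V_{d-1-l};t})$ equals
$$ \sum_{m=0}^k\sum_{n=0}^lg_{m,k}\,g_{n,l}\int_0^t
   \frac{(t-s)^{k+l-m-n}}{(k-m)!\,(l-n)!}\,\E A_{V_{d-1-m}V_{d-1-n};s}\,ds. $$
\end{remark}

\begin{remark}\rm
The existence and the non-Gaussianity of $\xi$ do not depend on isotropy. Replace $\nu$ by
any probability measure whose support spans $\R^d$. Then (\ref{Scaling}), Proposition
\ref{propMart} and the first assertion of Proposition \ref{propPoint} remain valid, and
$A_{V_{d-1};t}=V_d(W)$ by Fubini's theorem. So $\Sigma_{V_{d-1};t}-tV_d(W)$ is again a
martingale and (\ref{SupVar}) holds. The integral there is finite, since
$\Lambda([\overline{xy}])=\int|\langle x-y,u\rangle|\,\nu(du)$ is at least a positive
multiple of $|x-y|$ and $\dim H\geq2$. The proof of Proposition \ref{propTail} applies
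unchanged. Therefore $R^{-(d-1)}\bar\Sigma^{W_R}_{V_{d-1};1}$ has a non-Gaussian limit in
law for every window and every non-degenerate directional distribution. This is the general
statement announced in \cite{ST13}, where the proof is given for the axis-parallel model in
a cube.
\end{remark}

\end{document}
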